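\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times,hyperref}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ILP}{\operatorname{ILP}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}

\title{Tight Bounds for Fully Dynamic Load Balancing\\ on Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive and depart online and must be kept on $m$ identical machines, with
a makespan that is always close to the optimum for the current jobs. Jobs may
be moved, but the cost of the moves has to stay within a constant factor of the
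cost of the jobs that arrive or depart. The problem goes back to Westbrook and
to Andrews, Goemans and Zhang in the 1990s. If the cost of a job is its size,
ratio $1+\eps$ was known only without departures or with amortization. If all
jobs have the same cost, to our knowledge no ratio below $2$ was known for
general $m$.

We determine the optimal competitive ratio in both cases. For costs equal to
sizes, we give a $(1+\eps)$-competitive algorithm whose migration factor is
constant for every single arrival and departure. For unit costs, we give an
$(r_m+\eps)$-competitive algorithm that moves $\poly(1/\eps)$ jobs per update,
where $r_m$ is an explicit number that tends to $1.4659\ldots$, and we show that
$r_m$ cannot be beaten even with randomization and amortization. In fact, the
optimal ratio is either $1$ or $r_m$ whenever the cost is a monotone, doubling
function of the size. For machine covering, where amortized migration allows
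ratio $1+\eps$, we show that the optimal ratio with constant worst-case
migration is $\Theta(\log m)$.

We build on an idea of Henzinger, Neumann, R\"acke and Schmid (SODA'21): keep an
exactly optimal solution of a small integer program, update it by sensitivity
analysis when this is affordable, and carry it over at no cost otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

A load balancer in a long-running system sees jobs come and go. Departures can
ruin any fixed assignment, since the jobs that remain may all sit on the same
machine. Jobs therefore have to be moved. As moving a job is expensive, one
would like to know how well the load can be balanced with few moves.

Westbrook~\cite{W00} and Andrews, Goemans and Zhang~\cite{AGZ99} studied this
question in the following model, which we call \emph{fully dynamic load
balancing}. There are $m$ identical machines. An \emph{update} is the arrival or
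the departure of a job. After each update, the algorithm has to assign all
current jobs to machines. It is $\rho$-competitive if its makespan (the largest
total size on a machine) is always at most $\rho$ times the optimal makespan of
the current jobs. Moving a job of size $p$ costs $f(p)$. The algorithm has
\emph{worst-case recourse} $\beta$ if it spends at most $\beta f(p)$ whenever a
job of size $p$ arrives or departs. The recourse is \emph{amortized} if unused
budget can be saved for later. The two standard cases are \emph{proportional
costs} $f(p)=p$, where $\beta$ is called the \emph{migration factor}, and
\emph{unit costs} $f(p)=1$, where $\beta$ is the number of moves per update.

Andrews et al.~\cite{AGZ99} obtained ratio $3.5981$ with constant amortized
recourse for arbitrary costs, and ratios down to $2+\eps$ in special cases. For
proportional costs, two approximation schemes have been found since. The scheme
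of Sanders, Sivadasan and Skutella~\cite{SSS09} has a constant worst-case
migration factor but does not allow departures. The scheme of Skutella and
Verschae~\cite{SV16} allows departures but is amortized. For unit costs we know
of no algorithm with ratio below $2$ for general $m$. This leaves two questions.
Can one have ratio $1+\eps$, departures and a worst-case migration factor at the
same time? And what is the best ratio with a constant number of moves per
update?

\subsection{Our Contributions}

We answer both questions. All our algorithms are deterministic and, for fixed
$\eps$, run in polynomial time.

For proportional costs, we give a $(1+\eps)$-competitive algorithm for arrivals
and departures with worst-case migration factor $2^{O(\eps^{-1}\log^2(1/\eps))}$
(Theorem~\ref{thm:prop}). This is the same bound as in \cite{SSS09}
and~\cite{SV16}, so the theorem strengthens the makespan schemes of both papers.
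The exponent is optimal up to logarithmic factors: Deppert et al.~\cite{DFMV26}
recently showed that deterministic algorithms need migration factor
$2^{\Omega(1/\eps)}$ even without departures.

For unit costs, the optimal ratio is the number $r_m>1$ that solves
\begin{equation}\label{eq:r}
 \frac{r_m}{m}+\sum_{i=2}^{m}\min\Big\{\frac{r_m}{m},\frac{r_m-1}{i-1}\Big\}=1 .
\end{equation}
This number is known from scheduling with a reordering buffer~\cite{EOW14}. The
sequence $(r_m)$ is non-decreasing, starts with $r_2=4/3$ and tends to
approximately $1.4659$~\cite{AH17}. We give an $(r_m+\eps)$-competitive
algorithm that moves $\poly(1/\eps)$ jobs in every update
(Theorem~\ref{thm:unit}). No algorithm with bounded recourse has a ratio below
$r_m$, even if it is randomized and its recourse is amortized and depends on $m$
(Theorem~\ref{thm:lb}).

The same two algorithms settle the problem for every cost function $f$ that is
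non-decreasing and satisfies $f(2p)=O(f(p))$. The optimal ratio is $1$ if $f$
grows at least linearly, and it is $r_m$ otherwise
(Corollary~\ref{cor:dichotomy}). For example, for $f(p)=p^\gamma$ it is $r_m$ if
$0\le\gamma<1$ and $1$ if $\gamma\ge1$.

Skutella and Verschae also gave an amortized $(1+\eps)$-competitive algorithm
for \emph{machine covering}, where the smallest load is to be maximized. We show
that for this objective amortization is essential. With departures and a
constant worst-case migration factor, the optimal ratio is $\Theta(\log m)$
(Theorems~\ref{thm:cover} and~\ref{thm:lbcover}). The best previous lower bound
that we know of is $17/16$, which already holds without departures~\cite{GSV20}.

\textbf{Technical Novelty.}
Approximation schemes for scheduling call a job large if its size is at least
$\eps\OPT$, pack the large jobs with an integer linear program (ILP), and add
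the small jobs greedily. Departures break this approach in two ways. First, the
set of large jobs is unstable. Suppose that some jobs of size about $1$ are
buried under a much larger volume of tiny jobs, and that the tiny jobs leave one
by one. No departure pays for moving a job of size $1$. These jobs must
therefore be packed almost optimally while they are still negligible compared to
$\OPT$. Second, the hole left by a departing job has to be filled with other
jobs. This creates new holes, and the repair may run through an unbounded number
of size scales.

Our starting point is the online graph partitioning algorithm of Henzinger,
Neumann, R\"acke and Schmid~\cite{HNRS21}. It holds an \emph{exactly optimal}
solution of a constant-size configuration ILP at all times. For events that can
pay for it, the solution is updated through ILP sensitivity. For the other
events, an optimal solution of the new ILP is written down directly and nothing
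is moved. Because optimality is never lost, sensitivity remains available for
the next event.

In our problem, the event that nobody pays for is a change of scale. It replaces
the rows and columns of the ILP and can alter the right-hand side by
$\Omega(m)$. We keep the large jobs in a lexicographically optimal partition and
show that this one partition is optimal for the ILP at \emph{every} admissible
scale. Changing the scale is then free, and sensitivity is needed only for
adding or removing one job at a fixed scale. To make use of this, we define the
large jobs without reference to $\OPT$. Whether a job is large depends only on
the jobs that are at least as big. An update then changes the status of only a
constant number of jobs, none of which is bigger than the updated job.

The remaining jobs are spread over the machines in prescribed proportions,
separately for each size. A hole is then filled by one job of the same size, and
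the repair stops. For unit costs one fixed vector of proportions suffices, and
we take it from~\cite{EOW14}. For ratio $1+\eps$ the proportions have to
compensate for the uneven loads of the large jobs. We cut the sorted list of
small jobs into at most $1/\eps$ layers with different proportions. The cut
points are Lipschitz functions of the loads, with a constant that does not
depend on $m$, so little volume crosses them in one update.

\textbf{Future Directions.}
We have not optimized the polynomial in Theorem~\ref{thm:unit}, and we do not
know whether ratio exactly $r_m$ is possible with a constant number of moves. It
would also be interesting to find the optimal ratio for unit costs on machines
with different speeds. For machine covering without departures, our results do
not narrow the gap between $17/16$ and $4/3+\eps$~\cite{GSV20}.

\subsection{Related Work}

Rounding and configurations for scheduling go back to Hochbaum and
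Shmoys~\cite{HS87}, and ILP sensitivity was brought to online scheduling by
Sanders et al.~\cite{SSS09}. Alon et al.~\cite{AAWY98} and Skutella and
Verschae~\cite{SV16} use that very big jobs get their own machines and should be
discounted when the scale is chosen. Our definition of large jobs applies this
idea to each prefix of the sorted list of jobs. From G\'alvez, Soto and
Verschae~\cite{GSV20} we take the rounding of sizes and the insight that, after
this rounding, a schedule built by the Longest Processing Time rule (LPT) can be
adapted to a new job by changing few machines. Section~\ref{sec:greedy} proves a
version of this that also covers departures.

Englert, \"Ozmen and Westermann~\cite{EOW14} showed that $r_m$ is the optimal
ratio with a reordering buffer. Albers and Hellwig~\cite{AH17} showed the same
for algorithms that move $O(m)$ jobs once the last job has arrived. In both
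models no job departs and only the final schedule is evaluated. We use their
load profile, and our lower bound for unit costs repeats their hard instance
many times.

For fully dynamic bin packing, the analogous questions were studied by Berndt,
Jansen and Klein~\cite{BJK20} for proportional costs and by Feldkord et
al.~\cite{F18} for unit costs, where the optimal asymptotic ratio is about
$1.387$. For bin covering see~\cite{B19}. Moving costs that are general
functions of the size appear in storage reallocation~\cite{B17}. Load balancing
with recourse has also been studied on related machines~\cite{W00,AGZ99,M22} and
under assignment restrictions~\cite{GKS14}.

\textbf{Organization.}
Section~\ref{sec:prelim} defines large and small jobs, and
Section~\ref{sec:framework} describes what our algorithms have in common. The
large jobs are handled in Section~\ref{sec:adjust}. Section~\ref{sec:prop}
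completes the algorithm for proportional costs, and Section~\ref{sec:profile}
those for unit costs and for machine covering. Section~\ref{sec:lb} contains the
lower bounds. Proofs that are not given in the main text are in
Appendix~\ref{sec:omitted}.

\section{Preliminaries}\label{sec:prelim}

There are $m\ge2$ machines, numbered $1,\dots,m$. The set $J$ of current jobs is
initially empty. Job $j$ has size $p_j>0$, and $p(K)$ is the total size of a set
$K$. The optimal makespan of $J$ is $\OPT$, so $p(J)\le m\OPT$. A job is
\emph{moved} in an update if it is present before and after the update and its
machine changes.

An algorithm has amortized recourse $\beta$ if, on every sequence, its total
cost is at most $\beta\sum f(p)$, where the sum has one term for each update.
(Counting only arrivals changes $\beta$ by a factor of at most $2$.) For
randomized algorithms the adversary is oblivious, and both the total cost and
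the objective value at any fixed time are taken in expectation.

\textbf{Rounding.}
We assume that $1/\eps\ge8$ is a power of two and set $\delta=\eps^3$. It
suffices to prove ratios with an error of $O(\eps)$. We round each size up to
the next number $a2^e$ with $a\in\{1/\eps,\dots,2/\eps-1\}$ and
$e\in\mathbb{Z}$, and call these numbers \emph{rounded sizes}. This changes
loads, optimal values and moved sizes by a factor of at most $1+\eps$. Except in
Section~\ref{sec:lb}, we therefore assume that all sizes are rounded.

\begin{observation}\label{obs:round}
For every $z>0$, the interval $(z/2,z]$ contains $1/\eps$ rounded sizes, and
hence the rounded sizes up to $z$ sum to at most $2z/\eps$. If $x=a2^e$ is a
rounded size, then all rounded sizes from $x$ upwards are multiples of
$\eta:=2^e>\eps x/2$.
\end{observation}

We order the jobs by non-increasing size and break ties by arrival time. The
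words \emph{prefix}, \emph{precede} and \emph{follow} refer to this order. We
write $K+j$ for $K\cup\{j\}$.

\textbf{Large and Small Jobs.}
For a non-empty set $K$ of jobs with smallest size $x$, let
\[
 \varphi(K)=\sum_{j\in K}\min\{1,\delta p_j/x\},
\]
and let $\varphi(\emptyset)=0$. We call $K$ \emph{thin} if $\varphi(K)<m$.
Informally, a thin set cannot fill all machines to $1/\delta$ times its smallest
size. Every term of the sum is at least $\delta$, and no term decreases when $x$
decreases. Hence
\begin{equation}\label{eq:phi}
 \varphi(K')\ge\varphi(K)+\delta\,|K'\setminus K|\qquad\text{for }K\subseteq K'.
\end{equation}
In particular, subsets of thin sets are thin.

Let $L(J)$ be the longest thin prefix of $J$. Its jobs are \emph{large} and all
other jobs are \emph{small}. We write $V$ for the total size of the small jobs
and $\sigma$ for the biggest size among them ($\sigma=0$ if there are none). If
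$j$ is the first small job, then $m\le\varphi(L(J)+j)\le\delta p(J)/\sigma$.
Thus
\begin{equation}\label{eq:small}
 \sigma\le\delta\OPT .
\end{equation}
A large job, on the other hand, may be arbitrarily small compared to $\OPT$. In
return, the set of large jobs changes slowly.

\begin{lemma}\label{lem:stable}
Let $J'=J+j$ with $j\notin J$. If $j\notin L(J')$, then $L(J')=L(J)$. If
$j\in L(J')$, then $L(J')=(L(J)\setminus R)+j$ for a set $R\subseteq L(J)$ of at
most $1/\delta$ jobs, all of which follow $j$.
\end{lemma}

The lemma describes both the arrival and the departure of $j$. We call the
update \emph{small} in the first case and \emph{large} in the second.

\textbf{Bundles.}
By a \emph{partition} of a set of jobs we mean a partition into $m$ possibly
empty parts, called \emph{bundles}. The \emph{load} of a bundle $B$ is $p(B)$,
and $c_1\le\dots\le c_m$ denote the sorted loads. A partition is
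\emph{balanced} if $p(B)-p_j\le c_1$ for every bundle $B$ and every $j\in B$.
Taking for $j$ a smallest job of $B$, we see that in a balanced partition
\begin{equation}\label{eq:two}
 p(B)\le 2c_1\qquad\text{whenever }|B|\ge2 .
\end{equation}

A rounded size $x$ is a \emph{scale} for $K$ if $K$ is contained in a thin set
whose smallest size is $x$. Given a scale $x$, we set $\Lambda=2x/\delta$ and
call a job \emph{huge} if its size exceeds $\Lambda$. A partition is in
\emph{normal form} if every huge job is alone in its bundle and all other
bundles have load at most $\Lambda$. In that case every bundle has at most
$2/\delta$ jobs.

\begin{lemma}\label{lem:normal}
If $x$ is a scale for $K$, then every balanced partition of $K$ has
$c_1<x/\delta$ and is in normal form.
\end{lemma}

\section{Algorithmic Framework}\label{sec:framework}

Our algorithms maintain two structures.

(1) The large jobs are kept in a balanced partition, with one bundle on each
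machine. The bundles are roughly sorted by load. To define this, let
$q=\lceil\eps m\rceil$ and let $t$ be the largest integer with $tq+q-1\le m$.
For $k\le t$, \emph{tier} $k$ consists of the machines $(k-1)q+1,\dots,kq$. The
remaining machines, of which there are at most $2(q-1)<2\eps m$, form tier
$t+1$. We have
\begin{equation}\label{eq:tiers}
 1\le t\le1/\eps\qquad\text{and}\qquad tq\ge(1-2\eps)m .
\end{equation}

\textbf{Tier Invariant.} No bundle is heavier than a bundle in a higher tier.

(2) The small jobs are kept in \emph{pools}. Each pool has a fixed probability
vector $w$ on the machines. By a theorem of Tijdeman~\cite{T80}, there is an
efficiently computable sequence $\pi_1,\pi_2,\dots$ of machines in the support
of $w$ such that, for all $n$ and $i$, the number of occurrences of $i$ among
$\pi_1,\dots,\pi_n$ differs from $w_in$ by at most $1$. If the pool contains $n$
jobs of some size, they occupy the slots $1,\dots,n$ for this size, and the job
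in slot $a$ is on machine $\pi_a$. A new job takes slot $n+1$. When a job is
removed, the job from slot $n$ takes over its slot. Summing the errors over all
sizes with Observation~\ref{obs:round} gives the following.

\begin{observation}\label{obs:pool}
A pool of small jobs with total size $W$ puts load $w_iW\pm2\sigma/\eps$ on
machine $i$, and no load if $w_i=0$. Adding a job moves no other job. Removing a
job moves at most one other job, which has the same size.
\end{observation}

\textbf{Handling an Update.}
When a job $j$ arrives or departs, we do the following.
\begin{description}
\item[Step I] \emph{Classify:} Compute the new set of large jobs. If the update
is large, let $R$ be as in Lemma~\ref{lem:stable}.
\item[Step II] \emph{Adjust the bundles:} If the update is small, do nothing.
For a large arrival, remove the jobs of $R$ from the partition one at a time and
then add $j$. For a large departure, remove $j$ and then add the jobs of $R$ one
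at a time. Restore the tier invariant after each of these \emph{elementary
steps}.
\item[Step III] \emph{Adjust the pools:} Determine the pool of each small job.
Remove all jobs from pools to which they no longer belong, and add the missing
jobs to their pools.
\end{description}
The algorithms differ mainly in the partition that they maintain and in their
pools.

\section{Adjusting Bundles}\label{sec:adjust}

In an elementary step we are given a partition of one of two sets $K$ and $K+j$,
and we need a partition of the other. The set $K+j$ is contained in the old or
in the new set of large jobs, so it is thin. Its smallest size $x$ is therefore
a scale for both sets, and $\Lambda=2x/\delta\le2p_j/\delta$. Let
$z_1,\dots,z_d$ be the rounded sizes in $[x,\Lambda]$. By
Observation~\ref{obs:round}, all loads are multiples of $\eta$, and
\[
 d=O(\eps^{-1}\log(1/\eps)),\qquad \Lambda/\eta<4/\eps^4 .
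\]

We call the step \emph{$\Gamma$-local} if it replaces at most $\Gamma$ bundles
by equally many new ones, and each removed or added bundle is $\{j\}$ or has
load at most $\Lambda$. We give two variants of Step~II. The first maintains an
optimal partition. The second maintains a weaker partition but has a much
smaller $\Gamma$.

\subsection{The ILP Variant}\label{sec:ilp}

A partition is \emph{optimal} if $(c_m,c_{m-1},\dots,c_1)$ is lexicographically
smallest among all partitions of the same jobs. Such a partition has minimum
makespan. It is also balanced: if $p(B)-p_j>c_1$, then moving $j$ from $B$ to a
lightest bundle leaves both bundles with a load below $p(B)$.

A \emph{configuration} is a vector $C\in\mathbb{N}_0^d$ whose load
$p(C)=\sum_kC_kz_k$ is at most $\Lambda$. Suppose that $K$ has $H$ huge jobs and
$n_k$ jobs of size $z_k$. The program $\ILP(x,K)$ has a variable
$y_C\in\mathbb{N}_0$ for each configuration:
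\[
\begin{array}{lll}
\min & \sum_C (m+1)^{p(C)/\eta}\,y_C &\\[1ex]
\text{s.t.} & \sum_C y_C=m-H, &\\[1ex]
 & \sum_C C_k\,y_C=n_k & \text{for }k=1,\dots,d.
\end{array}
\]
A partition in normal form is \emph{encoded} by the vector $y$ that counts, for
each configuration, the bundles without a huge job that have this configuration.
These encodings are exactly the feasible solutions.

\begin{lemma}\label{lem:encode}
Let $x$ be any scale for $K$. A partition of $K$ is optimal if and only if it is
in normal form and its encoding is an optimal solution of $\ILP(x,K)$.
\end{lemma}

Consecutive elementary steps may use different scales, and their ILPs may have
little in common. By Lemma~\ref{lem:encode} we never have to compare them. At
the start of a step we encode the current partition at the new scale. This moves
no job and gives an optimal solution of the new ILP.

At a fixed scale, $\ILP(x,K)$ and $\ILP(x,K+j)$ have the same matrix and the
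same objective. Their right-hand sides differ by $1$ in one coordinate, which is
the first one if $j$ is huge. Sensitivity analysis now gives the following.

\begin{lemma}\label{lem:ilp}
An optimal partition can be maintained by $\Gamma$-local steps with
$\Gamma=2^{O(\eps^{-1}\log^2(1/\eps))}$.
\end{lemma}

\subsection{The Greedy Variant}\label{sec:greedy}

LPT goes through the jobs in our order and adds each to a currently lightest
bundle. The load of this bundle just before the addition is the \emph{start
time} of the job. We record the result as a flow, as in the arc-flow model of
bin packing~\cite{V99}. A job with start time $s$ and size $z$ gives an arc
$(s,s+z)$, and a bundle with final load $c$ gives an arc $(c,\infty)$. The
multiset $F(K)$ of these arcs does not depend on how LPT breaks ties. It is an
acyclic integral flow of value $m$ from $0$ to $\infty$.

Any bundle whose jobs are listed in some order defines a path from $0$ to
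$\infty$ in the same way. We call a partition of $K$ \emph{greedy} if the jobs
in its bundles can be ordered so that the $m$ paths together form $F(K)$.

\begin{lemma}\label{lem:greedyprop}
A greedy partition of $K$ is balanced. If $T$ is at least the optimal makespan
of $K$, then $c_i\le\max\{T,\,c_1+T/3\}$ for all $i$.
\end{lemma}

The flows $F(K)$ and $F(K+j)$ differ in only $\poly(1/\eps)$ arcs, and all paths
that avoid these arcs can be kept. This is the reason for the next lemma.

\begin{lemma}\label{lem:greedy}
A greedy partition can be maintained by $\Gamma$-local steps with
$\Gamma=\poly(1/\eps)$.
\end{lemma}

\subsection{Placing the Bundles}\label{sec:place}

We carry out the replacements of an elementary step one after the other. A new
bundle $B$ first takes the machine of the bundle that it replaces. If $B$ is
heavier than that bundle, then as long as the next tier contains a bundle
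lighter than $B$, we swap $B$ with a lightest bundle of the next tier. If $B$ is
lighter, we proceed symmetrically with a heaviest bundle of the previous tier.

\begin{lemma}\label{lem:large}
Consider a large update of a job of size $p$ in which all elementary steps are
$\Gamma$-local. Let $N=(1/\delta+1)\Gamma$ and $U=2p/\delta$.
\begin{enumerate}
\item Step~II makes at most $N$ replacements, each between bundles of load at
most $U$. It changes the vector $(c_1,\dots,c_m)$ by at most $NU$ in the
$\ell_1$-norm.
\item Step~II restores the tier invariant. The jobs that it places or moves lie
in at most $N(t+1)$ bundles, each with load at most $U$ and at most $2/\delta$
jobs.
\end{enumerate}
\end{lemma}

\section{Algorithm for Proportional Costs}\label{sec:prop}

We use the ILP Variant, so every bundle has load at most $\OPT$. Ideally the
small jobs would be poured onto the bundles like water: first onto the lightest
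tier, then onto the two lightest tiers, and so on. We imitate this with one pool
for each stage.

\textbf{Heights.}
The obvious height of tier $k$ is its largest load $c_{kq}$. However, one
replacement can change $c_{kq}$ by the load of a whole bundle, and this would
displace small jobs on all $q$ machines of the tier. We use an average instead.
For $k=1,\dots,t$, let
\[
 u_k=\frac1q\sum_{i=kq}^{kq+q-1}c_i
 \qquad\text{and}\qquad
 a_k=q\sum_{i=1}^{k}(u_k-u_i),
\]
and let $a_{t+1}=\infty$. The heights $u_k$ are non-decreasing, and by the tier
invariant every bundle in tier $k$ has load at most $u_k$. The index ranges in
the definition of the $u_k$ are disjoint. Hence
\begin{equation}\label{eq:heights}
 q\sum_{k=1}^tu_k\le p(L(J)),\qquad a_1=0,\qquad
 a_{k+1}-a_k=kq\,(u_{k+1}-u_k)\quad(k<t).
\end{equation}

\textbf{Layers.}
The \emph{position} $s_j$ of a small job $j$ is the total size of the small jobs
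that precede it. \emph{Layer} $k$ consists of the small jobs with
$s_j\in[a_k,a_{k+1})$. Each layer is a pool, and the vector $w$ of layer $k$ is
uniform on the machines $1,\dots,kq$. This completes the description of the
algorithm.

\begin{lemma}\label{lem:propload}
Every machine has load at most $(1+O(\eps))\OPT$.
\end{lemma}
\begin{proof}
Let $\ell\le t$ be the largest index with $a_\ell\le V$, and let
$h=u_\ell+(V-a_\ell)/(\ell q)$. The layers above $\ell$ are empty. A machine in
a tier above $\ell$ therefore holds only its bundle and has load at most $\OPT$.

Layer $k<\ell$ has total size at most $a_{k+1}-a_k+\sigma$, and layer $\ell$ has
total size at most $V-a_\ell$. A machine in tier $i\le\ell$ receives jobs only
from the layers $i,\dots,\ell$. By Observation~\ref{obs:pool}
and~\eqref{eq:heights}, its load is at most
\[
 u_i+\sum_{k=i}^{\ell-1}(u_{k+1}-u_k)+\frac{V-a_\ell}{\ell q}
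 +t\Big(\sigma+\frac{2\sigma}{\eps}\Big)
 \le h+\frac{3\sigma}{\eps^2}\le h+3\eps\OPT ,
\]
where we used \eqref{eq:small} and~\eqref{eq:tiers}.

It remains to bound $h$. By the definition of $a_\ell$, we have
$\ell qh=V+q\sum_{k\le\ell}u_k$. If $\ell<t$, then $V<a_{\ell+1}$, which gives
$h\le u_{\ell+1}\le u_k$ for all $k>\ell$. In either case,
\[
 tqh\le V+q\sum_{k=1}^tu_k\le p(J)\le m\OPT .
\]
Thus $h\le\OPT/(1-2\eps)$ by~\eqref{eq:tiers}.
\end{proof}

\begin{lemma}\label{lem:propmove}
In an update of a job of size $p$, Step~III moves only jobs of size at most $p$,
and their total size is at most $\Gamma p\cdot\poly(1/\eps)$.
\end{lemma}
\begin{proof}
Let $N$ and $U$ be as in Lemma~\ref{lem:large}, and let $D=p/\delta+tNU$.
Consider a job $j'$ that is small both before and after the update and that
changes its layer. We claim that $p_{j'}\le p$ and that $s_{j'}-a_k$ changes by
at most $D$ for every $k\le t$.

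In a small update the $a_k$ do not change. The jobs that precede the updated job
keep their positions. The jobs that follow it have size at most $p$, and their
positions change by $p$.

In a large update all small jobs follow the updated job, so they have size at
most $p$. Their positions change by $p(R)\le p/\delta$. Each $a_k$ is a linear
form in $c_1,\dots,c_m$ whose coefficients have absolute value at most $t$. By
Lemma~\ref{lem:large} it changes by at most $tNU$. This proves the claim.

It follows that the old position of $j'$ is within distance $D$ of one of the
old values $a_1,\dots,a_t$. The intervals $[s_{j'},s_{j'}+p_{j'})$ are disjoint
and have length at most $p$. Hence the jobs that change their layer have total
size at most $t(2D+p)$. The only other jobs that enter or leave a pool are the
updated job (in a small update) or the jobs of $R$ (in a large update). They
have size at most $p$ each and at most $p/\delta$ in total. By
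Observation~\ref{obs:pool}, each removal moves at most one more job of the same
size. The total size moved is thus at most $2\big(t(2D+p)+p/\delta\big)$.
\end{proof}

Step~II moves jobs of total size at most $N(t+1)U$, each of size at most $U$.
Lemmas~\ref{lem:ilp}, \ref{lem:large}, \ref{lem:propload}
and~\ref{lem:propmove} therefore give our first main result.

\begin{theorem}\label{thm:prop}
For every $\eps>0$ there is a deterministic $(1+\eps)$-competitive algorithm for
fully dynamic load balancing with worst-case migration factor
$2^{O(\eps^{-1}\log^2(1/\eps))}$. When a job of size $p$ arrives or departs,
every moved job has size $O(p/\eps^3)$.
\end{theorem}

\section{Algorithms with a Fixed Profile}\label{sec:profile}

In this section we use the Greedy Variant and keep all small jobs in a single
pool. In an update, either the updated job or the jobs of $R$ enter or leave the
pool. Step~III then moves at most $2/\delta$ jobs, none of them bigger than the
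updated job.

\subsection{Unit Costs}

Under unit costs, an update cannot pay for shifting a noticeable share of the
small jobs. Their distribution has to suit every possible set of large jobs. Let
$r=r_m\in[4/3,2]$ and use the profile of~\cite{EOW14},
\[
 w_i=\frac{r-1}{\max\{i-1,\ (1-1/r)m\}}\qquad(i=1,\dots,m).
\]
By~\eqref{eq:r} this is a probability vector. It satisfies $mw_i\le r$ and
$(i-1)w_i\le r-1$. The machines with light bundles receive the largest shares.

\begin{lemma}\label{lem:profile}
For every $i$ we have $c_i+w_iV\le r\OPT$.
\end{lemma}
\begin{proof}
Let $T=\OPT$. Since $p(J)\le mT$, we have
\begin{equation}\label{eq:vol}
 V\le mT-(m-i+1)c_i-(i-1)c_1 .
\end{equation}
Suppose first that $c_i\le T$. Then $c_i+w_iV\le c_i+w_i(mT-(m-i+1)c_i)$. The
right-hand side is an affine function of $c_i$. At $c_i=0$ it equals
$mw_iT\le rT$, and at $c_i=T$ it equals $T+(i-1)w_iT\le rT$.

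Now suppose that $c_i>T$. Then $c_1\ge c_i-T/3$ by Lemma~\ref{lem:greedyprop}.
With $Z=(i-1)T/3$, inequality~\eqref{eq:vol} gives $m(c_i-T)+V\le Z$. Both terms
on the left are non-negative, so
\[
 (c_i-T)+w_iV\le\max\{1/m,\,w_i\}\cdot Z\le T/3\le(r-1)T . \qedhere
\]
\end{proof}

By the tier invariant, the bundle on machine $i$ has load $c_{i'}$ for some
index $i'$ in the same tier. Here $|i-i'|\le2\eps m$. The denominator in the
definition of $w_i$ is at least $m/4$, and hence $w_i\le(1+8\eps)w_{i'}$. By
Observation~\ref{obs:pool}, Lemma~\ref{lem:profile} and~\eqref{eq:small}, the
load of machine $i$ is at most
\[
 c_{i'}+(1+8\eps)w_{i'}V+2\sigma/\eps\le\big((1+8\eps)r+2\eps^2\big)\OPT .
\]
By Lemmas~\ref{lem:greedy} and~\ref{lem:large}, Step~II moves $\poly(1/\eps)$
jobs. We obtain our second main result.

\begin{theorem}\label{thm:unit}
For every $\eps>0$ there is a deterministic $(r_m+\eps)$-competitive algorithm
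for fully dynamic load balancing that moves at most $\poly(1/\eps)$ jobs in each
update. When a job of size $p$ arrives or departs, every moved job has size
$O(p/\eps^3)$.
\end{theorem}

\subsection{Machine Covering}\label{sec:cover}

Let $\OPT_{\mathrm{cov}}$ be the largest minimum load of any assignment of $J$.
An algorithm is $\rho$-competitive for machine covering if its minimum load is
always at least $\OPT_{\mathrm{cov}}/\rho$.

We fix $\eps=1/8$ and use the profile $w_i=1/(iH_m)$, where $H_m$ is the $m$-th
harmonic number. The tiers are too coarse for this profile, so we replace the
tier invariant. The \emph{key} of a bundle is its load rounded down to a power
of two, and $0$ if the bundle is empty. We keep the keys non-decreasing along
the machines $1,\dots,m$. As long as a new bundle has a larger key than its
right neighbor, we swap it with the last bundle that has the neighbor's key.
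Moves to the left are symmetric.

\begin{lemma}\label{lem:cover}
This algorithm has worst-case migration factor $O(1)$, and every machine has
load at least $\OPT_{\mathrm{cov}}/\max\{3,H_m\}$.
\end{lemma}

\begin{theorem}\label{thm:cover}
There is a deterministic $O(\log m)$-competitive algorithm for machine covering
with arrivals and departures that has a constant worst-case migration factor.
\end{theorem}

\section{Lower Bounds}\label{sec:lb}

We now show that the ratios in Theorems~\ref{thm:unit} and~\ref{thm:cover} are
best possible. Sizes are not rounded in this section.

\subsection{Lower Bound for Makespan}

We say that $f\colon(0,\infty)\to(0,\infty)$ \emph{grows at least linearly} if
there is a $\kappa$ such that $f(x)/x\le\kappa f(y)/y$ for all $x\le y$. The
unit cost function does not have this property.

\begin{theorem}\label{thm:lb}
Let $m\ge2$, and let $f$ be a non-decreasing function that does not grow at
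least linearly. If a randomized algorithm for $m$ machines is $\rho$-competitive
and has amortized recourse $\beta<\infty$, then $\rho\ge r_m$.
\end{theorem}
\begin{proof}
Let $\kappa>1$ be large, and choose $x\le y$ with $f(x)/x>\kappa f(y)/y$. As
$f(x)\le f(y)$, we have $y/x>\kappa$. Let $n=\lfloor y/x\rfloor\ge y/(2x)$ and
$V=nx\le y$.

The sequence starts with $n$ jobs of size $x$, which we call \emph{grains}. It
continues with identical rounds. In a round, for $i=2,\dots,m$ in turn, $m-i+1$
jobs of size $T_i=V/(i-1)$ arrive and then depart.

A round has at most $m^2$ updates, and each of them concerns a job of cost at
most $f(y)$. We use so many rounds that the budget $\beta nf(x)$ of the grains
is at most $\beta m^2f(y)$ per round. Then some round has expected cost at most
$2\beta m^2f(y)$. Fix this round, and let $\mu$ be the fraction of the grains
that are moved during it. We have
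\[
 \E[\mu]\le\frac{2\beta m^2f(y)}{nf(x)}\le\frac{2\beta m^2y}{\kappa nx}
 \le\frac{4\beta m^2}{\kappa}.
\]
Let $v_1\ge\dots\ge v_m$ be the sorted fractions of the grains on the machines
at the start of the round, and let $\rho'=(1+m/n)\rho$.

At the start of the round, $\OPT\le V/m+x=(1+m/n)V/m$, and the makespan is
$v_1V$. Hence $\E[v_i]\le\E[v_1]\le\rho'/m$ for all $i$.

Now let $i\ge2$, and consider the moment at which all $m-i+1$ jobs of size $T_i$
are present. Giving each of them its own machine shows that
$\OPT\le T_i+x\le(1+m/n)T_i$. We claim that the makespan of the algorithm is at
least $T_i+(v_i-\mu)V$. If two of these jobs share a machine, the claim holds
because $v_iV\le V/i\le T_i$. Otherwise they occupy $m-i+1$ machines, and one of
these started the round with a fraction of at least $v_i$ of the grains. This
proves the claim. Taking expectations gives
$\E[v_i]\le(\rho'-1)/(i-1)+\E[\mu]$.

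Since the $v_i$ sum to $1$, we obtain
\[
 1\le\frac{\rho'}{m}+\sum_{i=2}^m\min\Big\{\frac{\rho'}{m},\frac{\rho'-1}{i-1}\Big\}
 +\frac{4\beta m^3}{\kappa}.
\]
As $\kappa\to\infty$, the last term vanishes and $\rho'\to\rho$. The remaining
expression is continuous and strictly increasing in $\rho'$, and it equals $1$
at $r_m$. Thus $\rho\ge r_m$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $m\ge2$, and let $f$ be non-decreasing with $f(2p)\le Cf(p)$ for some $C$
and all $p$. The infimum of the competitive ratios of algorithms with bounded
recourse is $1$ if $f$ grows at least linearly, and $r_m$ otherwise. This holds
for deterministic and for randomized algorithms, and for worst-case and for
amortized recourse.
\end{corollary}
\begin{proof}
In an update of a job of size $p$, the algorithms of Theorems~\ref{thm:prop}
and~\ref{thm:unit} move only jobs of size at most $\lambda p$, where
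$\lambda=O(\eps^{-3})$. For fixed $f$ we have
$f(\lambda p)\le\poly(1/\eps)f(p)$. The algorithm of Theorem~\ref{thm:unit} thus
has worst-case recourse $\poly(1/\eps)$. If $f$ does not grow at least linearly,
Theorem~\ref{thm:lb} gives the matching lower bound.

If $f$ grows at least linearly, a job of size $z\le\lambda p$ costs at most
$\kappa zf(\lambda p)/(\lambda p)$. Let $\beta$ be the migration factor in
Theorem~\ref{thm:prop}. That algorithm pays at most
$\kappa\beta f(\lambda p)/\lambda$ for the update, so its worst-case recourse
depends only on $\eps$ and $f$.
\end{proof}

\subsection{Lower Bound for Machine Covering}

\begin{theorem}\label{thm:lbcover}
If an algorithm for machine covering with arrivals and departures is
$\rho$-competitive and has worst-case migration factor $\beta$, then
$\rho\ge\lfloor\log_2m\rfloor/(4(\beta+1))$. This also holds for randomized
algorithms that respect the migration factor in every run.
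\end{theorem}
\begin{proof}
Let $g=\lfloor\log_2m\rfloor$. Choose integers $Q\ge2\rho m$ and
$b>\max\{1,\beta\}$. Let $V_k=2^kQ^{k+1}$ and $n=V_g$. Then $n$ is a multiple of
each of $V_1,\dots,V_g$.

\emph{First phase.} We release $m-2^g$ jobs of size $Q^{g+1}$ and, for
$k=1,\dots,g$, we release $2^{k-1}$ jobs of size $Q^k$. We call these jobs
\emph{stairs}. For each $k\in\{1,\dots,g\}$, exactly $m-2^k$ stairs have size at
least $Q^{k+1}$. At least $2^k$ machines hold none of them and so have load at
most $mQ^k$. Rank the machines by non-decreasing load at the end of the phase,
and let $G_k$ consist of the machines with ranks $2^{k-1}+1,\dots,2^k$. The
groups $G_1,\dots,G_g$ are disjoint, and the stairs put load at most $mQ^k$ on
each machine of $G_k$.

\emph{Second phase.} We release $n$ batches, each of total size $1$. The jobs of
batch $\tau$ have size $b^{\tau-n-1}$. Since $b>\beta$, an update of a job of
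batch $\tau$ can move neither a stair nor a job of a later batch.

Fix $k$ and divide the batches into blocks of $V_k$ consecutive batches.
Consider the moment at which a block has just been released. The sequence could
continue with the departure of all jobs of the earlier blocks. This would move
no stair and no job of the block. Afterwards we would have
$\OPT_{\mathrm{cov}}\ge Q^{k+1}$, because $m-2^k$ machines can be covered by one
stair each and the other $2^k$ machines by $Q^{k+1}$ batches each. The expected
minimum load of the algorithm would then be at least $Q^{k+1}/\rho$. Hence,
already at the moment under consideration, the jobs of the block that are on
$G_k$ have expected total size at least
\[
 2^{k-1}\Big(\frac{Q^{k+1}}{\rho}-mQ^k\Big)\ge\frac{V_k}{4\rho}.
\]

Summing over the blocks, the jobs of the second phase that are on $G_k$ at some
time have expected total size at least $n/(4\rho)$. This holds for each $k$. A
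job that visits $a$ groups is moved at least $a-1$ times. The expected total
size moved in the second phase is therefore at least $gn/(4\rho)-n$. It is also
at most $\beta n$, which proves the theorem.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:stable}}

Let $K=L(J')\setminus\{j\}$. This is a thin prefix of $J$, so $K\subseteq L(J)$.

First suppose that $j\notin L(J')$. If $K=J$, there is nothing to show.
Otherwise, let $j_1$ be the first job of $J'\setminus K$ and let $j_2$ be the
first job of $J\setminus K$. Then $p_{j_2}\le p_{j_1}$, and no job of $K$ is
smaller than $j_1$. Hence
\[
 \varphi(K+j_2)=\delta+\sum_{i\in K}\min\{1,\delta p_i/p_{j_2}\}
 \ge\varphi(K+j_1)\ge m .
\]
So $K+j_2$ is not thin, and $L(J)=K=L(J')$.

Now suppose that $j\in L(J')$, and let $R=L(J)\setminus K$. All jobs that
precede $j$ are in $K$, so the jobs of $R$ follow $j$. Assume that
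$R\ne\emptyset$ and let $j_1$ be its first job. Then $j_1$ is the first job of
$J'\setminus L(J')$, so $\varphi(K+j+j_1)\ge m$. Removing $j$ from this set does
not change its smallest size, and the term of $j$ is at most $1$. Thus
$\varphi(K+j_1)\ge m-1$. By~\eqref{eq:phi},
\[
 m>\varphi(K\cup R)\ge m-1+\delta(|R|-1).
\]
As $1/\delta$ is an integer, $|R|\le1/\delta$. \qed

\subsection{Proof of Lemma~\ref{lem:normal}}

Let $K'\supseteq K$ be a thin set with smallest size $x$. A bundle $B$ with
$p(B)\ge x/\delta$ satisfies $\sum_{j\in B}\min\{1,\delta p_j/x\}\ge1$. If this
held for all $m$ bundles, we would have $\varphi(K')\ge m$. Hence
$c_1<x/\delta$. By~\eqref{eq:two}, a bundle with at least two jobs has load
below $\Lambda$, and in particular it contains no huge job. Any other bundle is
empty, consists of one job of size at most $\Lambda$, or consists of one huge
job. \qed

\subsection{Proof of Lemma~\ref{lem:encode}}

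Optimal partitions are balanced, so they are in normal form by
Lemma~\ref{lem:normal}. It remains to show that on partitions in normal form the
objective of the ILP induces the lexicographic order.

Two such partitions have the same loads above $\Lambda$. If all their sorted
loads agree, so do their objective values. Otherwise, let $e\eta\le\Lambda$ be
the largest load that occurs a different number of times in the two partitions.
The partition with fewer bundles of this load is lexicographically smaller. It
also has the smaller objective value. Indeed, it saves at least $(m+1)^e$ on the
bundles of load $e\eta$, and all its lighter bundles together contribute at most
$m(m+1)^{e-1}$. \qed

\subsection{Proof of Lemma~\ref{lem:ilp}}

We use the following bound on Graver bases, stated together with the standard
fact that every integral kernel vector is a conformal sum of Graver basis
elements.

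\begin{theorem}[Eisenbrand, Hunkenschr\"oder and Klein~\cite{EHK18}]\label{thm:graver}
Let $M$ be an integer matrix with $D$ rows and entries of absolute value at most
$\Delta$. Every integer vector $v$ with $Mv=0$ is a sum of integer vectors $g$
such that $Mg=0$, $\|g\|_1\le(2D\Delta+1)^D$, and each coordinate of $g$ lies
between $0$ and the corresponding coordinate of $v$.
\end{theorem}

Write the programs for the old and the new set as
$\min\{\omega y: Ay=b\}$ and $\min\{\omega y: Ay=b'\}$, both over the
non-negative integers. The vector $b-b'$ is a unit vector up to sign. The matrix
$M=[A\mid b-b']$ has $D=d+1$ rows, and its entries are bounded by
$\Delta=2/\delta$. Let
\[
 \Gamma_0=(2D\Delta+1)^D=2^{O(\eps^{-1}\log^2(1/\eps))}.
\]

Let $y$ encode the current partition, and let $y^*$ encode an optimal partition
of the new set. By Lemma~\ref{lem:encode}, both are optimal for their programs.
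The vector $(y^*-y,1)$ lies in the kernel of $M$. One of its summands in
Theorem~\ref{thm:graver} has the form $(g,1)$. Then $Ag=b'-b$ and
$\|g\|_1\le\Gamma_0$. Each coordinate of $y+g$ and of $y^*-g$ lies between the
corresponding coordinates of $y$ and $y^*$, so both vectors are non-negative.
Thus $y^*-g$ is feasible for the old program and $y':=y+g$ is feasible for the
new one. From $\omega(y^*-g)\ge\omega y$ we get $\omega y'\le\omega y^*$. So
$y'$ is optimal and $\|y-y'\|_1\le\Gamma_0$. The algorithm finds such a vector
by trying all integer vectors within distance $\Gamma_0$ of $y$, whose number
depends only on $\eps$.

We now build a partition with encoding $y'$. Select all bundles that consist of
a huge job and, for each configuration $C$, select $\min\{y_C,y'_C\}$ bundles
with this configuration. Keep the selected bundles, except for the one that
contains $j$, if there is one. At most $\Gamma_0+1$ bundles are not kept. If $j$
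is huge and is being added, create the bundle $\{j\}$. As $y'$ is feasible, the
configurations of $y'$ that are not used by kept bundles have exactly as many
places of each size as there are remaining jobs of that size. We fill these
places. The resulting partition is optimal by Lemma~\ref{lem:encode}, and every
removed or added bundle is $\{j\}$ or has load at most $\Lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:greedyprop}}

A greedy partition has the same loads as the partition computed by LPT. During
LPT, start times do not decrease, sizes do not increase, and every start time is
at most the final minimum load $c_1$. Consider a non-empty bundle $B$ of a
greedy partition. The last job on its path starts strictly later than the other
jobs of $B$, so it is a smallest job of $B$. Its start time is at most $c_1$.
Hence $p(B)-p_j\le c_1$ for all $j\in B$.

For the second claim, take a non-empty bundle computed by LPT and its last job
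$j$. If $p_j\le T/3$, the load is at most $c_1+T/3$. Otherwise we use Graham's
observation~\cite{G69} that LPT has minimum makespan whenever every job is
bigger than a third of the optimal makespan. It applies to the prefix of $K$
that ends with $j$, and shows that the load is at most $T$. \qed

\subsection{Proof of Lemma~\ref{lem:greedy}}

Let $W=4/\eps^4+1$. We compare the runs of LPT on $K$ and on $K+j$. By
Lemmas~\ref{lem:normal} and~\ref{lem:greedyprop}, in both runs all start times
are below $x/\delta$, huge jobs stay alone, and all other bundles have load at
most $\Lambda$.

\emph{Loads.} Fix $z\in\{0,z_1,\dots,z_d\}$. Let $v$ and $v'$ be the
non-decreasing load vectors in the runs on $K$ and on $K+j$ once all jobs of
size greater than $z$ have been placed. We claim that the multisets $v$ and $v'$
have at least $m-W$ elements in common.

We have $v\le v'$ coordinatewise. Indeed, the runs agree until $j$ is placed,
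and placing $j$ only increases the second vector. Every later job adds the same
amount to the first coordinate of both vectors, and sorting preserves a
coordinatewise inequality. (This monotonicity is also the basis
of~\cite{GSV20}.)

If $j$ is not huge, then $\sum_i(v'_i-v_i)\le p_j\le\Lambda$. All differences
are non-negative multiples of $\eta$, so at most $\Lambda/\eta<W$ of them are
non-zero. If $j$ is huge and $K$ has $H$ huge jobs, then the last $H$ entries of
$v$ and the last $H+1$ entries of $v'$ are the sizes of the huge jobs. This
gives $H$ common elements. The other entries have the same sum in both vectors.
Hence $\sum_{i<m-H}(v'_i-v_i)=v_{m-H}\le\Lambda$, and $v_i=v'_i$ for all but
$\Lambda/\eta$ of the indices $i<m-H$. The claim follows.

\emph{Arcs.} The case $z=0$ shows that the symmetric difference of $F(K)$ and
$F(K+j)$ contains at most $2W$ arcs into $\infty$. All huge jobs start at $0$,
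so it contains at most one arc of a huge job.

Now let $z\in\{z_1,\dots,z_d\}$. Let $S$ be the multiset of all numbers $v_i+az$
that are below $x/\delta$, where $1\le i\le m$ and $a\in\mathbb{N}_0$. Define
$S'$ from $v'$ in the same way. Since $z\ge x$, each index $i$ contributes at
most $1/\delta$ numbers. Thus $|S\triangle S'|\le2W/\delta$. If $K$ has $n$ jobs
of size $z$, their start times are the $n$ smallest elements of $S$. In the
other run, the start times are the $n$ or $n+1$ smallest elements of $S'$.
Inserting one element into a multiset exchanges at most one of its $n$ smallest
elements. Comparing both $S$ and $S'$ with their union, we see that the two
multisets of start times have a symmetric difference of size at most
$4W/\delta+1$. Altogether,
\[
 |F(K)\triangle F(K+j)|\le\Gamma_0:=d(4W/\delta+1)+2W+1=\poly(1/\eps).
\]

\emph{Bundles.} Let $F$ be the old flow and $F'$ the new one. The current
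partition decomposes $F$ into paths. The paths of the huge jobs other than $j$
also occur in $F'$, and we keep these bundles. Among the arcs of the other
paths, we mark a copy of the multiset $F\setminus F'$. We remove every bundle
with a marked arc, and also the bundle that contains $j$, if there is one. These
are at most $\Gamma_0+1$ bundles.

The paths of the kept bundles together form a sub-multiset of $F'$. The rest of
$F'$ is an acyclic integral flow whose value is the number of removed bundles,
so it decomposes into that many paths. For every size, it has as many arcs of
this length as there are unassigned jobs of this size. Assigning the jobs to the
arcs gives a greedy partition of the new set. The old and the new partition are
in normal form, and all huge jobs other than $j$ are in kept bundles. So every
removed or added bundle is $\{j\}$ or has load at most $\Lambda$. \qed

\subsection{Proof of Lemma~\ref{lem:large}}

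By Lemma~\ref{lem:stable} there are at most $1/\delta+1$ elementary steps, and
each adds or removes a job of size at most $p$. In each step
$\Lambda\le2p/\delta=U$. So there are at most $N$ replacements, each between
bundles of load at most $U$. The sorted load vectors before and after a
replacement are coordinatewise comparable, and their sums differ by at most $U$.
This proves the first claim.

For the second claim, consider one replacement in which the new bundle $B$ is
heavier than the old one. Throughout the swaps, the bundles other than $B$
satisfy the invariant, and $B$ is at least as heavy as all bundles in lower
tiers. A swap preserves this, because the bundle that moves down is a lightest
one of its tier and is lighter than $B$. When the swaps stop, $B$ is no heavier
than any bundle in a higher tier, so the invariant holds. There are at most $t$
swaps, and every swap partner is lighter than $B$. The case that $B$ is lighter
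than the old bundle is symmetric, and there no swap partner is heavier than the
old bundle.

In both cases at most $t+1$ bundles are placed or moved, and each has load at
most $U$. Each of them belongs to the old or the new partition of the elementary
step. Both are in normal form, so each bundle has at most $2/\delta$ jobs. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}

\emph{Migration.} The first claim of Lemma~\ref{lem:large} does not depend on
how the bundles are placed. In one replacement, the swap partners of the new
bundle have distinct keys, all at most $U$. A load is at most twice its key, so
their total load is at most $4U$. Step~II therefore moves total size at most
$5NU=O(p)$, and Step~III moves total size at most $2p/\delta=O(p)$.

\emph{Loads.} Fix a machine $i$ and let $b_i$ be the load of its bundle. Let $I$
be the set of machines whose bundle has load at most $2b_i$. As the keys are
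sorted, $I$ contains $1,\dots,i$. By~\eqref{eq:two}, each of the $m-|I|$ other
bundles consists of a single job. In any assignment, at least $|I|$ machines
receive none of these jobs. Hence
\[
 \OPT_{\mathrm{cov}}\le\frac{2b_i|I|+V}{|I|}\le2b_i+\frac Vi .
\]

Next we show that $\sigma\le2\delta c_1$. Suppose not, and let $j$ be the first
small job. Consider the contributions of the bundles to $\varphi(L(J)+j)$. A
lightest bundle contributes at most $\delta c_1/\sigma<1/2$. Every other bundle
contributes at most $1$, because it has at most one job or has load at most
$2c_1$. The job $j$ contributes $\delta$. So $\varphi(L(J)+j)<m$, which
contradicts the definition of $L(J)$.

With $\eps=1/8$ we get $2\sigma/\eps\le4\eps^2c_1\le b_i/16$. By
Observation~\ref{obs:pool}, the load of machine $i$ is at least
\[
 \frac{15}{16}\,b_i+\frac{V}{iH_m}\ge\frac{2b_i+V/i}{\max\{3,H_m\}}
 \ge\frac{\OPT_{\mathrm{cov}}}{\max\{3,H_m\}}.
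\]
This proves the lemma, and with it Theorem~\ref{thm:cover}. \qed

\end{document}
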